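# The Haar state of $U_q(n)$ on all monomials: an explicit formula, the exact support, and the Jones polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu evaluated the Haar state on the ordered monomials of $\mathcal O(U_q(3))$ and left higher rank open. We evaluate it on every monomial of $\mathcal O(U_q(n))$, for every $n$ and any order of the factors. For ordered monomials the answer is a terminating $q$-hypergeometric sum whose number of indices depends only on $n$. We prove that, for transcendental $q$, the known necessary condition for a nonzero Haar value is also sufficient. Finally, we show that the Jones polynomial of every link is, up to an explicit factor, the Haar value of a single monomial. Hence the evaluation problem is #P-hard when $n$ is unbounded.

## 1. Introduction

Let $0<q<1$. The quantum matrix algebra $\mathcal A_n$ has generators $x_{ij}$, $1\le i,j\le n$. For $i<l$ and $j<k$ the relations are
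$$
\begin{gathered}
x_{ij}x_{ik}=q\,x_{ik}x_{ij},\qquad x_{ij}x_{lj}=q\,x_{lj}x_{ij},\qquad x_{ik}x_{lj}=x_{lj}x_{ik},\\
x_{ij}x_{lk}-x_{lk}x_{ij}=(q-q^{-1})\,x_{ik}x_{lj},
\end{gathered}\tag{1}
$$
where the first two hold in every row and every column. The quantum determinant
$$D=\sum_{\sigma\in\mathfrak S_n}(-q)^{\ell(\sigma)}x_{1\sigma(1)}\cdots x_{n\sigma(n)}$$
is central, and $\mathcal O(U_q(n))=\mathcal A_n[D^{-1}]$, with $\Delta x_{ij}=\sum_k x_{ik}\otimes x_{kj}$. Let $h$ be the Haar state. The problem posed in [Lu] is to evaluate $h(wD^{-m})$ for every word $w$ in the generators.

Call $w$ **$m$-balanced** if every row index and every column index occurs exactly $m$ times in it. Otherwise $h(wD^{-m})=0$ [Lu, Theorem 3.4]. We assume $m\ge1$.

Let $\mathcal M_n(m)$ be the set of nonnegative integer $n\times n$ matrices with all row and column sums $m$. For $A=(a_{ij})$, the *ordered monomial* is $x^A=x_{11}^{a_{11}}x_{12}^{a_{12}}\cdots x_{nn}^{a_{nn}}$.

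### Previous results

- The case $n=2$ is due to Woronowicz [W] and Masuda et al. [M].
- Noumi, Yamada and Mimachi [NYM] evaluated $h$ on the quantum sphere and proved the Schur orthogonality relations.
- Lu [Lu, Theorem 4.1] evaluated $h(x^AD^{-m})$ for $n=3$ as a single sum.
- For general $n$, [Lu] treats $m=1$. It also sets up a recursive $n!\times n!$ linear system for powers of the antidiagonal monomial, and finds ratios of Haar values within one $3\times3$ antidiagonal block.
- Two structural descriptions of $h$ hold for all $n$. Hai [H] uses the action of Hecke algebras on tensor powers, whose order grows with the degree. Reshetikhin and Yakimov [RY] use a torus integral of traces on an infinite-dimensional space.

To my knowledge, no explicit evaluation of general monomials was known for any $n\ge4$.

### New results

Put $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. Let ${a\brack k}$ and ${m\brack \alpha_1,\dots,\alpha_n}$ be the corresponding binomial and multinomial coefficients.

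For a word $w$, let $\operatorname{inv}w$ be the number of inversions in its sequence of row indices plus the number in its sequence of column indices. Set
$$
\operatorname{inv}A=\operatorname{inv}x^A=\sum_{s<i,\ t>j}a_{st}a_{ij},
\qquad
\kappa_{n,m}=\prod_{i=1}^{n-1}\prod_{t=1}^{m}\frac{1-q^{2t}}{1-q^{2(t+i)}}.
$$

For $A\in\mathcal M_p(m)$ and $B\in\mathcal M_{p-1}(m)$, put
$$
k_{ij}=\sum_{t\le j}a_{it}-\sum_{t<j}b_{i-1,t}\qquad(2\le i\le p,\ 1\le j\le p).\tag{2}
$$
Write $A\succ B$ if $0\le k_{ij}\le a_{ij}$ for all $i,j$. This says that the partial sums of row $i-1$ of $B$ interlace those of row $i$ of $A$. In that case define
$$
W(A,B)=\frac{(-q^{m+1})^{\sum_j(j-1)a_{1j}}}{{m\brack a_{11},\dots,a_{1p}}}
\prod_{j=1}^p\left(q^{\sum_{2\le s<i\le p}(a_{sj}k_{ij}-k_{sj}a_{ij})}\prod_{i=2}^p{a_{ij}\brack k_{ij}}\right).
$$
For $A\in\mathcal M_n(m)$, define
$$
S(A)=\sum_{A=A_n\succ A_{n-1}\succ\dots\succ A_1=(m)}\ \prod_{p=2}^nW(A_p,A_{p-1}).\tag{3}
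$$

**Theorem 1 (evaluation).** Let $n,m\ge1$.

(a) For every $A\in\mathcal M_n(m)$,
$$h(x^AD^{-m})=\kappa_{n,m}\,q^{-\operatorname{inv}A}\,S(A).$$

(b) Let $w=x_{i_1j_1}^{c_1}\cdots x_{i_Nj_N}^{c_N}$ be any $m$-balanced word. Define $\hat A\in\mathcal M_{N+n}(m)$ by
$$\hat a_{ee}=m-c_e,\qquad \hat a_{e,N+j_e}=\hat a_{N+i_e,e}=c_e\qquad(1\le e\le N),$$
with all other entries zero. Then
$$
h(wD^{-m})=\kappa_{n,m}\,q^{-\operatorname{inv}\hat A}S(\hat A)\prod_{e=1}^N(-1)^{c_e}{m\brack c_e}q^{\,c_e(c_e-m-1)+2c_e(n+1-N+e-i_e-j_e)}.
$$

A matrix in $\mathcal M_p(m)$ is determined by $(p-1)^2$ entries. So (3) has $(n-1)(n-2)(2n-3)/6$ summation indices, whatever $m$ is. There are none for $n=2$, one for $n=3$ as in [Lu], and five for $n=4$. Part (b) goes beyond Lu's theorem even for $n=3$.

**Theorem 2 (exact support).** Let $w$ be $m$-balanced. Then $h(wD^{-m})/\kappa_{n,m}$ is a rational function of $q$ with rational coefficients. If $\zeta^2$ is a primitive $(m+1)$-th root of unity, this function is regular at $q=\zeta$ and takes the value $\zeta^{-\operatorname{inv}w}$ there.

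Consequently, for transcendental $q$ and every word $w$,
$$h(wD^{-m})\ne0\iff w\text{ is }m\text{-balanced}.$$

For the third result, let $\sigma,\tau\in\mathfrak S_n$ satisfy $\sigma(i)\ne\tau(i)$ for all $i$. Mark the matrix positions $(i,\sigma(i))$ and $(i,\tau(i))$. In each row draw a segment from the $\sigma$-mark to the $\tau$-mark. In each column draw one from the $\tau$-mark to the $\sigma$-mark. Let vertical segments pass over horizontal ones. This *grid diagram* defines an oriented link $L$, and every oriented link arises in this way [Cr].

Normalize the Jones polynomial by $V_{\rm unknot}=1$ and $t^{-1}V_{+}-tV_{-}=(t^{1/2}-t^{-1/2})V_0$.

**Theorem 3 (Jones polynomial).** Let $A\in\mathcal M_n(2)$ be the $0/1$ matrix of the marks. Then
$$
h(x^AD^{-2})=\kappa_{n,2}\;\frac{q^{3\ell(\sigma)+3\ell(\tau)-\operatorname{inv}A}}{(-q-q^{-1})^{n-1}}\;V_L\big|_{t^{1/2}=q}.
$$
For each fixed rational $q\in(0,1)$, computing $h(x^AD^{-2})$ from $n$ and $A$ is #P-hard.

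For fixed $n$, the sum (3) has polynomially many terms in $m$. By Theorem 3, no formula can be evaluated in polynomial time uniformly in $n$ unless $\mathrm{FP}=\#\mathrm P$.

## 2. Standard facts

We use the following facts from [NYM]; see also [Lu, §§2–3].

**(F1)** The ordered monomials form a basis of $\mathcal A_n$. The relations (1) rewrite each word as a $\mathbb Z[q^{\pm1}]$-combination of ordered monomials with the same multisets of row and column indices. The map $\gamma(x_{ij})=x_{ji}$ is an automorphism fixing $D$.

**(F2)** For $1\le j<n$ there are an automorphism $K_j$ and a linear operator $F_j$ of $\mathcal A_n$ with
$$
K_jx_{it}=q^{\delta_{tj}-\delta_{t,j+1}}x_{it},\qquad F_jx_{it}=\delta_{tj}\,x_{i,j+1},\qquad F_j(uv)=F_j(u)\,v+K_j(u)\,F_j(v).
$$
They satisfy $K_jF_j=q^{-2}F_jK_j$. In the notation of [Lu], $F_j=q^{-1/2}f_j\,q^{(\epsilon_j-\epsilon_{j+1})/2}$.

**(F3)** Let $\xi_j$ be the quantum minor omitting row $1$ and column $j$. Then
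$$D=\sum_j(-q)^{j-1}x_{1j}\xi_j,\qquad F_j\xi_{j+1}=\xi_j,\qquad F_j\xi_1=0.$$

**(F4)** The Haar state satisfies
$$h(F_j(u)D^{-m})=0,\qquad h(u\,x_{ij})=q^{2(n+1-i-j)}h(x_{ij}\,u).$$

Facts (F1) and (F2) hold for every $q\in\mathbb C^\times$. We write $\iota:\mathcal A_{n-1}\to\mathcal A_n$ for the homomorphism $x_{ij}\mapsto x_{i+1,j+1}$.

## 3. Invariant functionals

In this section $q$ is any nonzero complex number with $[1],\dots,[m]\ne0$. Put $F_j^{(r)}=F_j^r/[r]!$ for $0\le r\le m$.

Let $\mathcal R_n^m\subset\mathcal A_n$ be the span of the words in which each row index occurs $m$ times. Call a linear functional $\psi$ on $\mathcal R_n^m$ **invariant** if $\psi\circ F_j=0$ for all $j$.

Invariance was used to derive recursions in [NYM] and [Lu]. Here we use it to remove a whole row at once.

**Proposition 4.** If $\psi$ is invariant and $A\in\mathcal M_n(m)$, then
$$\psi(x^A)=q^{-\operatorname{inv}A}\,S(A)\,\psi(x_{11}^m\cdots x_{nn}^m).$$

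We need three elementary identities. First, (1) and (F2) give
$$
F_j(x_{ij}^ax_{i,j+1}^b)=\sum_{t=0}^{a-1}q^{t-(a-1-t)}x_{ij}^{a-1}x_{i,j+1}^{b+1}=[a]\,x_{ij}^{a-1}x_{i,j+1}^{b+1}.
$$
Therefore
$$
F_j^{(k)}(x_{ij}^ax_{i,j+1}^b)={a\brack k}x_{ij}^{a-k}x_{i,j+1}^{b+k}.\tag{4}
$$
Second, the $q$-binomial theorem applied to $F_j\otimes1+K_j\otimes F_j$ gives
$$
F_j^{(r)}(uv)=\sum_{s+t=r}q^{-st}\,(F_j^{(s)}K_j^tu)\,(F_j^{(t)}v).\tag{5}
$$
Third, invariance says that $\psi(F_j(u)v)=-\psi(K_j(u)F_j(v))$. If $K_ju=q^du$, iteration gives
$$
\psi\big((F_j^{(r)}u)\,v\big)=(-q^{d-r+1})^r\,\psi\big(u\,F_j^{(r)}v\big).\tag{6}
$$

**Lemma 5.** Let $\alpha_1+\dots+\alpha_n=m$ and $r_j=\sum_{t>j}\alpha_t$. If $\psi$ is invariant and $x_{11}^mv\in\mathcal R_n^m$, then
$$
{m\brack\alpha}\,\psi(x_{11}^{\alpha_1}\cdots x_{1n}^{\alpha_n}v)=\prod_{j=1}^{n-1}(-q^{\alpha_j+1})^{r_j}\cdot\psi\big(x_{11}^m\,F_1^{(r_1)}\cdots F_{n-1}^{(r_{n-1})}v\big).
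$$

*Proof.* Put $u_0=x_{11}^m$ and $u_j=F_j^{(r_j)}u_{j-1}$. By (4), with $r_0=m$,
$$u_j=\prod_{t=1}^j{r_{t-1}\brack r_t}\cdot x_{11}^{\alpha_1}\cdots x_{1j}^{\alpha_j}x_{1,j+1}^{r_j}.$$
So the left side of the lemma is $\psi(u_{n-1}v)$. Also $K_ju_{j-1}=q^{r_{j-1}}u_{j-1}$ and $r_{j-1}-r_j=\alpha_j$. Now apply (6) for $j=n-1,\dots,1$. ∎

Put $y^A=q^{\operatorname{inv}A}x^A$.

**Lemma 6.** For any nonnegative integer matrix $A$,
$$
F_j^{(r)}y^A=\sum_{\substack{0\le k_i\le a_{ij}\\ \sum_i k_i=r}}q^{\sum_{s<i}(a_{sj}k_i-k_sa_{ij})}\prod_i{a_{ij}\brack k_i}\;y^{A^k}.
$$
Here $A^k$ is obtained by moving $k_i$ units from position $(i,j)$ to position $(i,j+1)$, for each $i$.

*Proof.* Write $x^A$ as the product of its rows and apply (5) and (4). The coefficient of $x^{A^k}$ in $F_j^{(r)}x^A$ is $q^E\prod_i{a_{ij}\brack k_i}$, where
$$E=\sum_{s<i}k_i(a_{sj}-a_{s,j+1}-k_s).$$
Only the inversions between columns $j$ and $j+1$ change, so
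$$
\operatorname{inv}A^k-\operatorname{inv}A=\sum_{s<i}\big((a_{s,j+1}+k_s)(a_{ij}-k_i)-a_{s,j+1}a_{ij}\big).
$$
Subtracting this from $E$ gives the stated exponent. ∎

*Proof of Proposition 4.* We use induction on $n$. The case $n=1$ is trivial.

Let $\alpha$ be the first row of $A$, and define $r_j$ as in Lemma 5. Let $A'$ be $A$ with its first row replaced by zeros. Then
$$\operatorname{inv}A=\operatorname{inv}A'+\sum_jr_j(m-\alpha_j),\qquad \sum_{j=1}^{n-1}r_j=\sum_j(j-1)\alpha_j.$$
Lemma 5 therefore gives
$$
\psi(y^A)={m\brack\alpha}^{-1}(-q^{m+1})^{\sum_j(j-1)\alpha_j}\;\psi\big(x_{11}^mF_1^{(r_1)}\cdots F_{n-1}^{(r_{n-1})}y^{A'}\big).
$$

Expand the right side by Lemma 6. When $F_j^{(r_j)}$ acts, column $j$ has not yet been changed. So the sum runs over arrays $(k_{ij})_{i\ge2}$ with
$$0\le k_{ij}\le a_{ij},\qquad \sum_{i\ge2}k_{ij}=r_j,$$
where $k_{in}=0$.

Since $r_1=m-a_{11}=\sum_{i\ge2}a_{i1}$, we must have $k_{i1}=a_{i1}$. Thus the first column is emptied. The resulting monomial is $\iota(y^B)$, where
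$$b_{i-1,j}=k_{ij}+a_{i,j+1}-k_{i,j+1}.$$
The row sums of $B$ are $m$. Its $j$-th column sum is $r_j+(m-\alpha_{j+1})-r_{j+1}=m$. Telescoping recovers (2), so $A\succ B$.

Conversely, for any $B\in\mathcal M_{n-1}(m)$, the numbers (2) satisfy $\sum_ik_{ij}=r_j$. So the arrays correspond bijectively to the matrices $B$ with $A\succ B$. We obtain
$$
\psi(y^A)=\sum_{A\succ B}W(A,B)\,\psi'(y^B),\qquad\text{where }\psi'(u)=\psi(x_{11}^m\,\iota(u)).
$$
The functional $\psi'$ on $\mathcal R_{n-1}^m$ is invariant, because $F_{j+1}(x_{11}^m\iota(u))=x_{11}^m\iota(F_ju)$. The induction hypothesis finishes the proof. ∎

By (F1) and Proposition 4, the values of an invariant functional on balanced words are determined by its value on $x_{11}^m\cdots x_{nn}^m$. We call this *uniqueness*.

## 4. Proof of Theorem 1

Let $0<q<1$ again.

### Part (a)

By (F4), the functional $u\mapsto h(uD^{-m})$ is invariant. So it suffices to show that
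$$H_n:=h(x_{11}^m\cdots x_{nn}^mD^{-m})$$
equals $\kappa_{n,m}$. Clearly $H_1=1$. Assume $H_{n-1}=\kappa_{n-1,m}$, which is nonzero.

Write $D'$ and $h'$ for the determinant and the Haar state in size $n-1$. By uniqueness,
$$h(x_{11}^m\iota(u)D^{-m})=\frac{H_n}{H_{n-1}}\,h'(uD'^{-m})$$
for balanced $u$. Taking $u=D'^m$ gives
$$H_n/H_{n-1}=g_m:=h(x_{11}^m\xi_1^mD^{-m}).$$

The number $g_m$ can be read off from Schur orthogonality [NYM]. We compute it directly. Since $D$ is central, (F3) gives
$$
g_{m-1}=\sum_{j=1}^n(-q)^{j-1}h\big(x_{11}^{m-1}x_{1j}\,\xi_j\xi_1^{m-1}D^{-m}\big).
$$
The term $j=1$ is $g_m$. For $j\ge2$ we have $F_1\cdots F_{j-1}(\xi_j\xi_1^{m-1})=\xi_1^m$. By Lemma 5, the $j$-th term is then $q^{m+2j-3}g_m/[m]$. Hence
$$
g_{m-1}=g_m\left(1+q^{2m}\frac{1-q^{2n-2}}{1-q^{2m}}\right)=g_m\,\frac{1-q^{2(m+n-1)}}{1-q^{2m}}.
$$
Since $g_0=1$, this gives $g_m=\kappa_{n,m}/\kappa_{n-1,m}$, as required. ∎

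### Part (b)

Put $\phi_n(u)=h(uD^{-m})/\kappa_{n,m}$ for $u\in\mathcal R_n^m$. By uniqueness, $\phi_{n+1}(x_{11}^m\iota(u))=\phi_n(u)$ for balanced $u$.

**Lemma 7.** If $u\,x_{ij}^c$ is an $m$-balanced word in $\mathcal A_n$, then
$$
\phi_n(u\,x_{ij}^c)=(-1)^c{m\brack c}q^{c(c-m-1)+2c(n+1-i-j)}\;\phi_{n+1}\big(x_{11}^{m-c}x_{1,j+1}^c\,x_{i+1,1}^c\,\iota(u)\big).
$$

*Proof.* Put $u'=F_1^{(c)}\cdots F_{j-1}^{(c)}u$. For $t\ge2$, the operator $F_t$ kills $x_{i+1,1}$ and $K_t$ fixes it. Also $F_1$ kills the image of $\iota$. Therefore
$$
F_1^{(c)}\cdots F_j^{(c)}\big(x_{i+1,1}^c\iota(u)\big)=F_1^{(c)}\big(x_{i+1,1}^c\iota(u')\big)=\iota(x_{i1}^cu').
$$
Lemma 5 now gives
$$
{m\brack c}\,\phi_{n+1}\big(x_{11}^{m-c}x_{1,j+1}^cx_{i+1,1}^c\iota(u)\big)=(-q^{m-c+1})^c(-q)^{c(j-1)}\phi_n(x_{i1}^cu').
$$
On the other hand, $x_{ij}^c=F_{j-1}^{(c)}\cdots F_1^{(c)}x_{i1}^c$. So (6) gives
$$\phi_n(x_{ij}^cu)=(-q)^{c(j-1)}\phi_n(x_{i1}^cu').$$
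Finally, $\phi_n(ux_{ij}^c)=q^{2c(n+1-i-j)}\phi_n(x_{ij}^cu)$ by (F4). Combining these three equations proves the lemma. ∎

In $\mathcal A_{N+n}$ put
$$G_e=x_{ee}^{m-c_e}x_{e,N+j_e}^{c_e}x_{N+i_e,e}^{c_e},\qquad Z_e=x_{N+i_e,N+j_e}^{c_e}.$$
We have $x^{\hat A}=G_1\cdots G_N$. Indeed, any pair of letters that is out of order in this product consists of some $x_{N+i_e,e}$ and a letter with smaller row index and larger column index. Such letters commute.

For $0\le e\le N$, the word $G_{e+1}\cdots G_NZ_1\cdots Z_e$ is balanced on the indices $e+1,\dots,N+n$. Subtract $e$ from all its indices, and let $P_e$ be the value of $\phi_{N+n-e}$ on the result. Then $P_0=q^{-\operatorname{inv}\hat A}S(\hat A)$ by part (a), and $P_N=\phi_n(w)$.

Apply Lemma 7 with $(n,i,j,c)$ replaced by
$$(N+n-e,\ N-e+i_e,\ N-e+j_e,\ c_e).$$
It says that $P_e$ equals $P_{e-1}$ times the $e$-th factor of the product in (b). This proves (b). ∎

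## 5. Consequences

**Example.** Let
$$A=\begin{pmatrix}1&1&2\\2&1&1\\1&2&1\end{pmatrix},\qquad m=4,\qquad \operatorname{inv}A=19.$$
There are two chains, with $(k_{22},k_{32})=(1,1)$ and $(0,2)$. They give
$$
S(A)=\frac{-q^{25}}{[3][4]}\left(\frac{q^{9}[2]}{{4\brack2}}-\frac{q^7}{[4]}\right)=\frac{q^{30}(1-q^4-q^6)}{[3]^2[4]^2}.
$$
This agrees with Lu's formula. It vanishes at one algebraic $q\in(0,1)$, so some restriction on $q$ is necessary in the last assertion of Theorem 2.

**Corollary 8 (product formulas).**

(a) For $\sigma\in\mathfrak S_n$,
$$h(x_{1\sigma(1)}^m\cdots x_{n\sigma(n)}^mD^{-m})=(-q)^{m\ell(\sigma)}\kappa_{n,m}.$$

(b) If $A\in\mathcal M_n(m)$ and $a_{ij}=0$ for $j>i+1$, then
$$h(x^AD^{-m})=\kappa_{n,m}\,q^{-\operatorname{inv}A}\prod_{i=1}^{n-1}(-q^{m+1})^{a_{i,i+1}}{m\brack a_{i,i+1}}^{-1}.$$

*Proof.* In both cases the column sums $r_j$ force each column of $(k_{ij})$ either to vanish or to equal the corresponding column of $(a_{ij})_{i\ge2}$. So there is exactly one $B$ with $A\succ B$, and the product over $j$ in $W(A,B)$ is $1$.

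In (a), $B$ is obtained by deleting row $1$ and column $\sigma(1)$. By induction $S(A)=(-q^{m+1})^{m\ell(\sigma)}$, while $\operatorname{inv}A=m^2\ell(\sigma)$.

In (b), $B$ is obtained by deleting row $1$ and merging the first two columns. It satisfies the same hypothesis, so induction applies. ∎

In particular, the antidiagonal value sought through the linear system of [Lu, §3.4] is $(-q)^{mn(n-1)/2}\kappa_{n,m}$.

Next, write $D^m=\sum_{A\in\mathcal M_n(m)}C_A(q)\,x^A$, where $C_A\in\mathbb Z[q^{\pm1}]$. Put
$$M_A(q)=\prod_{i=1}^nq^{-\sum_{j<t}a_{ij}a_{it}}{m\brack a_{i1},\dots,a_{in}}.$$

**Corollary 9 (powers of the determinant).** $C_A=M_A\,q^{-\operatorname{inv}A}S(A)$.

*Proof.* For fixed $i$, the elements $z_j=x_{ij}\otimes x_{ji}$ satisfy $z_tz_j=q^{-2}z_jz_t$ for $j<t$. The $q$-multinomial theorem gives
$$\Delta(x_{11}^m\cdots x_{nn}^m)=\sum_AM_A\;x^A\otimes\gamma(x^A),$$
summed over all $A$ with row sums $m$. Multiply by $\Delta(D^{-m})=D^{-m}\otimes D^{-m}$ and apply $h\otimes\mathrm{id}$. This yields
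$$\kappa_{n,m}D^m=\sum_AM_A\,h(x^AD^{-m})\,\gamma(x^A).$$
Now apply $\gamma$ and use Theorem 1(a). ∎

The link between Haar values and powers of the determinant is classical at $q=1$ (see Creutz [C]). Its $q$-version is closely related to the comparison of inner products by Shklyarov and Zhang [SZ]. The new content of Corollary 9 is the explicit sum.

**Adjoints.** Each $x_{ij}^*$ is $(-q)^{j-i}D^{-1}$ times a quantum minor. The generators in a square submatrix satisfy (1), so Corollary 9 expands any power of a minor. Together with Theorem 1(b), this evaluates $h$ on every product of $N$ powers of generators and their adjoints. The number of summation indices is bounded in terms of $n$ and $N$, independently of the exponents.

## 6. Proof of Theorem 2

By (F1), write $w=\sum_{A\in\mathcal M_n(m)}p_A(q)\,x^A$ with $p_A\in\mathbb Z[q^{\pm1}]$. This identity holds for every $q\in\mathbb C^\times$. By Theorem 1(a),
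$$h(wD^{-m})/\kappa_{n,m}=R_w(q):=\sum_Ap_A(q)\,q^{-\operatorname{inv}A}S(A).$$
At $q=\zeta$ we have $[1],\dots,[m]\ne0$ and $[m+1]=0$. So $R_w$ is regular at $\zeta$. To find its value, we construct an invariant functional at $q=\zeta$.

For any $q$, the rule $\chi(v)=q^{-\operatorname{inv}v}$ on words defines a linear functional on $\mathcal A_n$. To see this, apply a relation (1) at two adjacent positions of a word. The number of inversions involving other positions does not change. So it suffices to check the four relations themselves, which become
$$1=q\cdot q^{-1},\qquad 1=q\cdot q^{-1},\qquad q^{-1}=q^{-1},\qquad 1-q^{-2}=(q-q^{-1})q^{-1}.$$

Let $v$ be a word with $a$ letters in column $j$. We claim that
$$\chi(F_jv)=[a]\,\chi(v).\tag{7}$$
Consider the term of $F_jv$ in which one given letter moves from column $j$ to column $j+1$. Suppose that letter is preceded by $s$ letters of column $j$ and $b$ letters of column $j+1$. The term has coefficient $q^{s-b}$. Its inversion number is $\operatorname{inv}v+(a-1-s)-b$. So it contributes $q^{2s-a+1}\chi(v)$. Summing over $s=0,\dots,a-1$ proves (7).

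Now set $q=\zeta$. Define $\psi$ on $\mathcal R_n^m$ to be $\chi$ on balanced words and zero on all other words. This is well defined because the relations (1) preserve the multiset of column indices.

If $F_jv$ contains balanced words, then $v$ has $m+1$ letters in column $j$. In that case $\psi(F_jv)=0$ by (7). Hence $\psi$ is invariant. Since $\psi(x_{11}^m\cdots x_{nn}^m)=1$, Proposition 4 gives
$$R_w(\zeta)=\psi(w)=\zeta^{-\operatorname{inv}w}.$$
Thus $R_w$ is a nonzero element of $\mathbb Q(q)$, and it has no transcendental zero. ∎

**Corollary 10.** Let $\Phi_{m+1}$ be the $(m+1)$-th cyclotomic polynomial. For every $A\in\mathcal M_n(m)$ we have $C_A(q)\ne0$, and
$$C_A(q)\equiv q^{-\operatorname{inv}A}M_A(q)\pmod{\Phi_{m+1}(q^2)}\qquad\text{in }\mathbb Z[q^{\pm1}].$$

*Proof.* By Theorem 2, $S(A)=1$ at every root of $\Phi_{m+1}(q^2)$. This polynomial is monic with simple roots, and $M_A$ does not vanish at them. Apply Corollary 9. ∎

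If $m+1=p$ is prime, setting $q=1$ recovers Glynn's congruence $C_A(1)\prod a_{ij}!\equiv(-1)^n\pmod p$ [G]. If $m+1$ is composite and $n\ge3$, some $C_A(1)$ vanishes, by Itoh and Shimoyoshi [IS]. Corollary 10 shows that the quantum coefficients are nonzero for every $m$.

For $m=n$ and $A$ the all-ones matrix, $C_A(1)$ is, up to sign, the Alon–Tarsi difference between the numbers of even and odd Latin squares. Its $q$-analogue is therefore always nonzero. This does not settle the Alon–Tarsi conjecture, which concerns $q=1$.

## 7. Proof of Theorem 3

Let $m=2$ and $\delta=-q-q^{-1}$. We build an invariant functional from the Kauffman bracket and apply Proposition 4.

### Step 1: an invariant functional

Let $E$ be the vector space with basis $v_J$, $J\in\{1,\dots,n\}^{2n}$. Let $F_j$ act on $E$ by the rule (F2), treating the entries of $J$ as column indices. The map
$$\pi:E\to\mathcal R_n^2,\qquad \pi(v_J)=x_{1j_1}x_{1j_2}x_{2j_3}x_{2j_4}\cdots x_{n,j_{2n}},$$
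is surjective and commutes with each $F_j$.

Let $s_pJ$ be $J$ with entries $p$ and $p+1$ exchanged. Define
$$
T_pv_J=\begin{cases}v_{s_pJ}&j_p<j_{p+1},\\ q^{-1}v_J&j_p=j_{p+1},\\ v_{s_pJ}+(q^{-1}-q)v_J&j_p>j_{p+1}.\end{cases}
$$
This is Jimbo's action [J] of the Hecke algebra $\mathcal H$ of $\mathfrak S_{2n}$, with $(T_p-q^{-1})(T_p+q)=0$. It commutes with each $F_j$.

The span of the rearrangements of a sequence is generated over $\mathcal H$ by the weakly increasing one. Let $E_0$ be this span for $J_0=(1,1,2,2,\dots,n,n)$. It is a quotient of the module induced from the character $T_1,T_3,\dots,T_{2n-1}\mapsto q^{-1}$. Both modules have dimension $(2n)!/2^n$, so they are isomorphic.

Let $Y$ be the Temperley–Lieb module spanned by the crossingless systems of caps on $2n$ points. Its generators $U_p$ act by attaching the cup–cap diagram at positions $p,p+1$ from below, and each closed loop is replaced by $\delta$. The standard assignment $T_p\mapsto-q-U_p$ makes $Y$ an $\mathcal H$-module.

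Let $u\in Y$ be the system of caps $(1\,2)(3\,4)\cdots(2n-1\;2n)$. Let $u^*$ be the functional that closes a diagram with the corresponding cups. For odd $p$,
$$T_pu=q^{-1}u,\qquad u^*T_p=q^{-1}u^*.$$
The first identity gives an $\mathcal H$-map $\Theta:E_0\to Y$ with $\Theta v_{J_0}=u$. Extend $\Theta$ to $E$ by zero on the other basis vectors.

By (F1), the kernel of $\pi$ is spanned by the vectors $v_{s_pJ}-q^{-1}v_J$ with $p$ odd and $j_p<j_{p+1}$. By the second identity, $u^*\Theta$ kills them. So $u^*\Theta=\psi\circ\pi$ for a functional $\psi$ on $\mathcal R_n^2$, and
$$\psi(x_{11}^2\cdots x_{nn}^2)=u^*(u)=\delta^n.$$

We claim that $\psi$ is invariant. Since $\Theta F_j$ is $\mathcal H$-linear, it suffices to show $\Theta F_jv_{J'}=0$ for one sequence $J'$: the weakly increasing sequence with three entries $j$, one entry $j+1$, and two of every other value. With $p=2j-1$,
$$F_jv_{J'}=(T_pT_{p+1}+qT_{p+1}+q^2)\,v_{J_0}.$$
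Using $U_pu=\delta u$ and $U_pU_{p+1}u=u$, we get
$$\Theta F_jv_{J'}=\big(U_p(q+U_{p+1})+q^2\big)u=(q\delta+1+q^2)u=0.$$
This proves the claim. Proposition 4 now gives
$$S(A)=q^{\operatorname{inv}A}\,\delta^{-n}\,\psi(x^A).\tag{8}$$

### Step 2: the grid link as a plat

Realize $L$ in $\mathbb R^3$ as follows. For each mark $(i,j)$ take the strand $\{(j,-i)\}\times[0,1]$. Join the strands by the row segments at height $0$ and by the column segments at height $1$. Seen from above, this is the grid diagram.

Rotate the plane at height $z$ counterclockwise through an angle $\theta(z)$. Here $\theta$ decreases from $\pi/2-\varepsilon$ at $z=0$ to a small $\varepsilon>0$ at $z=1$. This does not change the link type.

Project to the first and third coordinates. The strand $(i,j)$ has first coordinate $j\cos\theta+i\sin\theta$. After a small perturbation to separate multiple points, we obtain a diagram $\mathcal D$ with the following properties.

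- At the top the strands are ordered by $(j,i)$, and at the bottom by $(i,j)$. At both ends they are joined in consecutive pairs.
- Strands $(i,j)$ and $(i',j')$ cross once if $(i-i')(j-j')<0$, and otherwise not at all. So there are $\nu=\operatorname{inv}A$ crossings.
- The twist is left-handed. So each crossing is negative when both strands are directed upward.

Label each strand by its column. Going down, each crossing replaces an increasing pair of adjacent labels by a decreasing pair. The label sequence changes from $J_0$ to the column sequence $J$ of $x^A$. If the crossings occur at positions $p_1,\dots,p_\nu$, then $v_J=T_{p_\nu}\cdots T_{p_1}v_{J_0}$. Hence
$$\psi(x^A)=u^*(T_{p_\nu}\cdots T_{p_1}u).\tag{9}$$

In the orientation of $L$, the $\tau$-strands go up and the $\sigma$-strands go down. Exactly $\ell:=\ell(\sigma)+\ell(\tau)$ crossings involve two strands of the same type. These are negative and the others are positive. So $\mathcal D$ has writhe $\nu-2\ell$.

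### Step 3: comparison

Take the Kauffman bracket with variable $\lambda=q^{-1/2}$, with every loop counting $\delta$. Kauffman's formula [K] reads
$$\langle\mathcal D\rangle=(-\lambda^3)^{\nu-2\ell}\,\delta\,V_L\big|_{t^{1/2}=q}.$$
A negative braid crossing resolves as $\lambda^{-1}+\lambda U_p=-\lambda T_p$. So (9) gives
$$\psi(x^A)=(-\lambda)^{-\nu}\langle\mathcal D\rangle=q^{3\ell-\nu}\,\delta\,V_L\big|_{t^{1/2}=q}.$$
By (8),
$$S(A)=q^{3\ell}\,\delta^{1-n}\,V_L\big|_{t^{1/2}=q}.$$
Theorem 1(a) now gives the formula in Theorem 3.

### Step 4: hardness

For fixed rational $t\in(0,1)$, evaluating the Jones polynomial of a link diagram at $t$ is #P-hard [JVW, V].

A link diagram can be converted to a grid diagram in polynomial time by the usual procedure [Cr]. Draw it with horizontal and vertical segments. Turn each crossing locally so that the vertical strand is on top. Then perturb so that no two segments are collinear.

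For fixed rational $q$, the factor multiplying $V_L$ in Theorem 3 is a nonzero rational number computable in polynomial time. This completes the reduction and the proof. ∎

**Example.** Take $n=4$, $\sigma=1234$ and $\tau=3412$. Formula (3) gives $S(A)=(q^{13}+q^{17})/[2]^3$. Here $\ell=4$, so $V_L=-t^{1/2}-t^{5/2}$. This is the Jones polynomial of the positive Hopf link, which is the link of this grid.
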